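\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdef}[thm]{Definition and Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\rC}{\mathrm{C}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
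\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The exact range of multi-centered congruent isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayeux's multi-centered congruent isomorphism compares quotients of dilatations of a smooth group scheme with quotients of their Lie algebras. It assumes a regularity condition on the centers and a bound on the depths. Over any henselian pair with invertible ideal, we determine exactly the depths at which the isomorphism holds for all smooth group schemes and arbitrary closed subgroups. The criterion covers non-abelian quotients. Over a henselian discrete valuation ring with residue characteristic $p$ and ramification index $e$, the regularity condition can be omitted if and only if $e<p-1$. For nested smooth centers, the bound on the depths is multiplied by $p-1$, and this is optimal. Over every non-Archimedean local field, an abstract isomorphism holds for affine groups and arbitrary centers after smoothening.
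\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}\label{conv}

\begin{enumerate}
\item Throughout, $(\cO,\pi)$ is a henselian pair, $\cO\neq0$, and the ideal $\pi$ is invertible. We put $\cO_n=\cO/\pi^n$. The ring of functions on the complement of $V(\pi)$ is $F=\bigcup_n\pi^{-n}$.

\item Let $P$ be the set of prime numbers which are not invertible in $\cO$. Put $p_0=\min P$, with $p_0=\infty$ if $P$ is empty.

\item Let $G$ be a smooth $\cO$-group scheme, not necessarily separated. Put $\fg=\Lie(G)(\cO)$ and $G(\pi^n)=\ker(G(\cO)\to G(\cO_n))$. The \emph{centers} are the trivial subgroup $H_0$ and closed subgroup schemes $H_1,\dots,H_k$ of $G$. They need not be smooth, flat or nested.

\item For $s=(s_0,\dots,s_k)\in\bN^{k+1}$, where $0\in\bN$, put
\begin{align*}
G_s&=\{g\in G(\cO)\mid g\bmod\pi^{s_i}\in H_i(\cO_{s_i})\text{ for all }i\},\\
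\fg_s&=\{X\in\fg\mid X\bmod\pi^{s_i}\in\Lie(H_i)(\cO_{s_i})\text{ for all }i\}.
\end{align*}
If $G$ is separated, let $\cG_s=\Bl_{H_0,\dots,H_k}^{s_0,\dots,s_k}G$ be the multi-centered dilatation of \cite{Ma23}. Its universal property \cite[Fact 7.1]{Ma23}, applied to $\cO$ and to the dual numbers, gives $G_s=\cG_s(\cO)$ and $\fg_s=\Lie(\cG_s)(\cO)$. For an integer $j$ we write $s+j=(s_0+j,\dots,s_k+j)$.

\item A \emph{depth} is a tuple $s$ with $s_i\geq s_0\geq1$ for all $i$. A pair $(s,r)$ of distinct depths is \emph{admissible} if $0\leq r_i-s_i\leq r_0$ for all $i$. This makes $G_r$ normal in $G_s$ (cf. \ref{defCI}). To such a pair we attach the integers
\[
t=\max_i\,(r_i-s_i)\geq1,\qquad N=\max_i r_i\geq s_0+t .
\]

\item When $\cO$ is a discrete valuation ring, $\pi=(\varpi)$ is its maximal ideal. If the residue characteristic is $p>0$, then $e\leq\infty$ is the valuation of $p$.
\end{enumerate}

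\subsection{Motivation and goals}

Congruent isomorphisms are the group scheme versions of the Moy--Prasad isomorphism, cf. \cite[Lemma 1.3]{Yu01} and \cite[Theorem 13.5.1]{KP23}. The mono-centered case $k=0$ is due to Mayeux, Richarz and Romagny \cite[Theorem 4.3]{MRR20}. For several centers, Mayeux \cite[Theorem 8.1]{Ma23} constructs a canonical isomorphism
\[
G_s/G_r\cong\fg_s/\fg_r
\]
under three assumptions. First, $G$ is separated, and $G$ is affine or $\cO$ is local. Second, $t\leq s_0$. Third, the following regularity condition holds:
\begin{center}
(RC)\quad the dilatations $\cG_{s-t}$ and $\cG_{r-2t}$ are smooth over $\cO$.
\end{center}
He verifies (RC) for nested smooth centers \cite[Corollary 8.3]{Ma23}.

Our goal is to decide which of these assumptions are needed. The first is not. The other two can be replaced by one condition on ideals of $\cO$, which involves neither $G$ nor the centers and which cannot be weakened.

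\subsection{Mono-centered logarithms as a guide}

Our tool is a logarithm. Two kinds are classical. Truncated logarithms go back to Lazard \cite{La54}. They are used for unipotent groups in \cite{BDP17}, and in degree two for congruence quotients of classical groups in \cite[\S3.2.2]{Sh17}. The $p$-adic logarithm in depth greater than $e/(p-1)$ is treated in \cite{La65,Bo72}; see \cite{FL18} for congruence subgroups and \cite{Pe26} for Moy--Prasad groups. Exponentials attached to nilpotent divided powers appear in \cite{Me72}. We claim no novelty for these constructions, nor for the principle that the logarithm of a group-like element is primitive.

We use a polynomial which satisfies the functional equation of the logarithm only modulo $\pi^N$. Evaluated in the algebra of distributions of $G$, it linearizes all closed subgroups at once. We show that the only obstruction to its existence is detected by Witt vectors of length two.

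\subsection{Results}

For every admissible pair, we embed both $G_s/G_r$ and $\fg_s/\fg_r$ canonically in one nilpotent algebra of distributions. The first embedding uses the logarithm truncated below degree $p_0$. We say that \emph{the congruent isomorphism $\CI(s,r)$ holds} if the two images coincide (cf. \ref{defCI}). If $t\leq(p_0-1)s_0$, this gives a canonical isomorphism of groups
\[
G_s/G_r\cong(\fg_s/\fg_r,*),
\]
where $*$ is the Campbell--Hausdorff law truncated below degree $p_0$. If $t\leq s_0$, then $*$ is addition, and $g$ corresponds to $X$ if and only if
\begin{equation}\label{explicit}
f(g)\equiv df(X)\pmod{\pi^{r_i}}
\end{equation}
for every $i$ and every equation $f$ of $H_i$ in the formal neighbourhood of the unit. For $k=0$ this is the usual identification attached to the square-zero ideal $\pi^{s_0}/\pi^{r_0}$.

For integers $\sigma,t\geq1$ and $N\geq\sigma+t$, consider the condition
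\[
\rC(\sigma,t,N):\qquad \pi^{p\sigma}\subset p\,\pi^{\sigma+t}+\pi^N\quad\text{for all }p\in P .
\]
It implies $t\leq(p_0-1)\sigma$, and for $N=\sigma+t$ it is equivalent to this inequality.

\begin{thm}[Exact criterion]\label{A}
Let $(s,r)$ be admissible. The following assertions are equivalent.
\begin{enumerate}
\item $\CI(s,r)$ holds for every smooth $G$ and all closed subgroup schemes $H_1,\dots,H_k$.
\item The condition $\rC(s_0,t,N)$ holds. \hfill\textup{(\ref{suff}, \ref{nec})}
\end{enumerate}
\end{thm}

Over a $\mathbb Q$-algebra the condition is empty. Over a discrete valuation ring of residue characteristic $p$ it reads
\[
N\leq ps_0\qquad\text{or}\qquad e+t\leq(p-1)s_0 .
\]
For instance, over $\bZ_p$ with $p$ odd, Mayeux's theorem holds for arbitrary centers. Condition (RC) can fail there: for $G=\bG_m$, $H_1=\mu_p$, $s=(1,2)$ and $r=(2,3)$, the special fiber of $\cG_{s-1}$ is not reduced.

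Smoothness of some of the centers lowers $N$.

\begin{thm}\label{B}
Let $(s,r)$ be admissible. For $j>s_0$ put $H^{(j)}=\bigcap_{s_i\geq j}H_i$, an empty intersection being $G$. Then $\CI(s,r)$ holds in each of the following cases.
\begin{enumerate}
\item For some $\nu\geq s_0$, the groups $H^{(j)}$ with $j>\nu$ are smooth and $\rC(s_0,t,\nu+t)$ holds. In particular, if the centers are smooth and nested, it suffices that $t\leq(p_0-1)s_0$, and this bound is optimal. \hfill\textup{(\ref{peel}, \ref{optimal})}
\item The group $G$ is separated and, for some $1\leq u\leq s_0$, the dilatation $\cG_{s-u}$ is smooth and $t\leq(p_0-1)u$. \hfill\textup{(\ref{halfRC})}
\end{enumerate}
\end{thm}

The case $u=t$ of (2) contains \cite[Theorem 8.1]{Ma23} and uses only the first half of (RC). For an individual family of centers, Theorem \ref{B} gives only sufficient conditions. Converses for smooth centers and for constant families are proved in Corollaries \ref{smoothcenters} and \ref{constant}.

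Over discrete valuation rings we also settle the question for abstract isomorphisms.

\begin{thm}\label{Cthm}
Let $\cO$ be a henselian discrete valuation ring of residue characteristic $p>0$, and let $\sigma\geq1$.
\begin{enumerate}
\item Assume $(p-1)\sigma>e$. Let $G$ and the centers be arbitrary, and let $s,r$ be depths with $\sigma\leq s_i\leq r_i\leq N$ for all $i$. The full logarithm identifies $G_s/G(\pi^N)$ with $\fg_s/\pi^N\fg$, endowed with the full Campbell--Hausdorff law, and it matches $G_r$ with $\fg_r$. If $r_i-s_i\leq s_0$ for all $i$, then $G_s/G_r$ is abstractly isomorphic to the additive group $\fg_s/\fg_r$. \hfill\textup{(\ref{fulllog}, \ref{abstract})}
\item Assume $(p-1)\sigma\leq e$. There are a torus $G$, subtori $H_1,H_2$, and an admissible pair with $s_0=\sigma$ and $t=1$, such that exactly one of $G_s/G_r$ and $\fg_s/\fg_r$ is trivial. \hfill\textup{(\ref{tori})}
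\item The statement of \cite[Theorem 8.1]{Ma23} remains true over $\cO$ without \textup{(RC)} if and only if $e<p-1$. \hfill\textup{(\ref{dropRC})}
\end{enumerate}
\end{thm}

Over local fields, smoothening repairs the failure in (2).

\begin{thm}\label{Dthm}
Let $\cO$ be the ring of integers of a non-Archimedean local field, let $G$ be affine, and let $(s,r)$ be admissible with $t\leq s_0$. Let $\cG_s^\circ$ be the group smoothening of $\cG_s$, with the non-neutral components of its special fiber removed. For arbitrary centers there is an isomorphism of abstract groups
\[
\cG_s^\circ(\cO)/\cG_r^\circ(\cO)\cong\Lie(\cG_s^\circ)(\cO)/\Lie(\cG_r^\circ)(\cO).
\]
In general it cannot be chosen functorially. \hfill\textup{(\S\ref{secsmoothening})}
\end{thm}

\subsection{Structure of the paper}
Section \ref{secdist} defines $\CI(s,r)$, and Section \ref{seclog} constructs the logarithms. Sections \ref{secarb}, \ref{secsmooth}, \ref{secdvr} and \ref{secsmoothening} prove the four theorems above, in order.

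\section{Distributions and congruence subgroups}\label{secdist}

\subsection{Recollections}

Let $A_m$ be the ring of the $m$-th infinitesimal neighbourhood of the unit section of $G$. It is a finite projective $\cO$-module. Put $A=\varprojlim A_m$, and let $I_i\subset A$ be the limit of the ideals cut out by $H_i$. Thus $A=\cO\oplus I_0$. Let
\[
D=\varinjlim\Hom_\cO(A_m,\cO)
\]
be the bialgebra of distributions of $G$, cf. \cite[I.7]{Ja03}. Its product is dual to the group law, and its coproduct $\Delta$ is dual to the product of functions. The module $D$ is flat and contains $\fg$ as a direct summand. The bracket of $\fg$ is the commutator in $D$. Finally, $D/\pi^nD$ is the bialgebra of distributions of $G$ over $\cO_n$.

\begin{fact}\label{basic}
Let $n\geq1$.
\begin{enumerate}
\item The primitive elements of $D/\pi^nD$ form $\fg/\pi^n\fg$.
\item Evaluation at $g\in G(\pi)$ is a group-like element $[g]\in D/\pi^nD$. The map $g\mapsto[g]$ is multiplicative, with kernel $G(\pi^n)$.
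\item The elements of $D/\pi^nD$ vanishing on $I_i$ form a subalgebra. It contains $[g]$ if and only if $g\bmod\pi^n\in H_i(\cO_n)$. It meets $\fg/\pi^n\fg$ in $\Lie(H_i)(\cO_n)$.
\item For every smooth $\cO$-scheme $Y$, the map $Y(\cO)\to Y(\cO_n)$ is surjective.
\end{enumerate}
\end{fact}

\begin{proof}
A primitive distribution is a derivation at the unit, which gives (1). For (2), note that $g\bmod\pi^n$ factors through the $(n-1)$-th infinitesimal neighbourhood. The group law sends $I_i$ to zero in $(A_m/I_iA_m)\otimes(A_m/I_iA_m)$, whether or not $H_i$ is flat. This gives the first claim of (3), and the others hold by definition. Assertion (4) is \cite[Proposition 6.1.1(a)]{Ce22} for the henselian pair $(\cO,\pi^n)$.
\end{proof}

Write $\log(\exp x\exp y)=\sum_{m\geq1}Z_m(x,y)$, where $Z_m$ is a homogeneous Lie polynomial of degree $m$. For a prime $p$, put $j_p(m)=\lfloor(m-1)/(p-1)\rfloor$.

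\begin{fact}\label{denom}
We have $p^{j_p(m)}/m\in\bZ_{(p)}$, and $p^{j_p(m)}Z_m$ is a $\bZ_{(p)}$-linear combination of Lie monomials.
\end{fact}

\begin{proof}
The first claim follows from $p^v\geq1+v(p-1)$. The second is \cite[Ch.~II, \S8, no.~1, Proposition 1]{Bo72}.
\end{proof}

\subsection{Definition of the congruent isomorphism}

For $s\in\bN^{k+1}$ put
\[
D_s=\{z\in D\mid z(1)=0\text{ and }z(I_i)\subset\pi^{s_i}\text{ for all }i\}.
\]
Given $N$ and $g\in G(\pi)$, let $z_g\in D$ be any lift of $[g]-1\in D/\pi^ND$ with $z_g(1)=0$. If all $s_i\leq N$, Fact \ref{basic} gives
\begin{equation}\label{detect}
\fg_s=\fg\cap D_s,\qquad g\in G_s\iff z_g\in D_s .
\end{equation}

\begin{lem}\label{filtration}
\begin{enumerate}
\item $D_s$ is closed under multiplication, and $D_{s+j}=\pi^jD_s$ for $j\geq0$.
\item If $s$ is a depth, then $D_s^m\subset\pi^{(m-1)s_0}D_s$ for $m\geq1$.
\item If $(s,r)$ is admissible, then $D_r$ is a two-sided ideal of $D_s$. Moreover $(D_s/D_r)^m=0$ whenever $(m-1)s_0\geq t$.
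\end{enumerate}
\end{lem}

\begin{proof}
Closure under multiplication follows from Fact \ref{basic}(3). If $z\in D_{s+j}$, then $z(A)\subset\pi^j$, so $z\in\pi^jD$ and $\pi^{-j}z\subset D_s$. Hence $D_{s+j}\subset\pi^jD_s$, and the reverse inclusion is clear. For (2), we have
\[
D_s^m=\pi^{ms_0}D_{s-s_0}^m\subset\pi^{ms_0}D_{s-s_0}=\pi^{(m-1)s_0}D_s .
\]
In the same way, $D_sD_r$ and $D_rD_s$ are contained in
\[
\pi^{s_0+r_0}D_{\min(s-s_0,\,r-r_0)}=D_{\min(s+r_0,\,r+s_0)}\subset D_r,
\]
where minima are taken componentwise. The last claim follows from (2) and $\pi^tD_s\subset D_r$.
\end{proof}

Put $L(x)=\sum_{1\leq m<p_0}(-1)^{m-1}x^m/m\in\cO[[x]]$.

\begin{propdef}\label{defCI}
Let $(s,r)$ be admissible. Then $G_r$ is normal in $G_s$, the Lie algebra $\fg_s/\fg_r$ embeds in $D_s/D_r$, and
\[
\lambda:G_s/G_r\longrightarrow D_s/D_r,\qquad g\longmapsto L(z_g)
\]
is well defined and injective. We say that \emph{$\CI(s,r)$ holds} if the image of $\lambda$ is $\fg_s/\fg_r$.

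If $t\leq(p_0-1)s_0$, then $X*Y=\sum_{m<p_0}Z_m(X,Y)$ is a group law on $D_s/D_r$. For this law $\lambda$ is a homomorphism and every Lie subalgebra is a subgroup. If $t\leq s_0$, then $\lambda(g)=z_g$ and $*$ is addition.
\end{propdef}

\begin{proof}
By Lemma \ref{filtration}, the algebra $D_s/D_r$ is nilpotent. By \eqref{detect}, the map $g\mapsto1+z_g$ is a well-defined homomorphism $G_s\to1+D_s/D_r$ with kernel $G_r$, and $\fg_s\cap D_r=\fg_r$. The series $L$ has a compositional inverse in $\cO[[x]]$, so it acts bijectively on $D_s/D_r$.

By Fact \ref{denom}, the $Z_m$ with $m<p_0$ are defined over $\cO$. If $t\leq(p_0-1)s_0$, all monomials of degree at least $p_0$ vanish on $D_s/D_r$. The Campbell--Hausdorff identity then gives $L(z+z'+zz')=L(z)*L(z')$. If $t\leq s_0$, all products vanish.
\end{proof}

In the last case, the equality $\lambda(g)=X$ is exactly \eqref{explicit}.

\begin{rmk}\label{funct}
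Let $G'\to G$ be a homomorphism of smooth group schemes, where $G'$ has its own centers and depth $s'$. Suppose that the induced algebra map $D'\to D$ sends $D'_{s'}$ into $D_s$. Then it sends $D'_{s'+t}=\pi^tD'_{s'}$ into $D_{s+t}$, and it commutes with the maps $\lambda$ for $(s',s'+t)$ and $(s,s+t)$. Note also that $\CI(s,s+t)$ implies $\CI(s,r)$, because $D_{s+t}\subset D_r$.
\end{rmk}

\section{Logarithms modulo a power of $\pi$}\label{seclog}

\subsection{Definition}
Fix integers $1\leq\sigma<N$. Put
\[
B=\bigoplus_{m\geq1}\pi^{-m\sigma}x^m\subset F[x],\qquad
B'=\bigoplus_{m+n\geq1}\pi^{-(m+n)\sigma}x^my^n\subset F[x,y].
\]
If $E$ is a flat associative $\cO$-algebra, $f\in B$ and $z\in\pi^\sigma E$, then $f(z)\in E$. The formula $\partial f=f(x+y+xy)-f(x)-f(y)$ defines an $\cO$-linear map $\partial:B\to B'$.

\begin{dfn}
A \emph{$(\sigma,N)$-logarithm} is a polynomial $\ell\in x+\pi^{\sigma+1}B$ with $\partial\ell\in\pi^NB'$.
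\end{dfn}

\subsection{Simultaneous linearization of subgroups}

\begin{prop}\label{linearize}
Let $\ell$ be a $(\sigma,N)$-logarithm. Then $g\mapsto\ell(z_g)$ induces a bijection
\[
G(\pi^\sigma)/G(\pi^N)\longrightarrow\pi^\sigma\fg/\pi^N\fg .
\]
For all centers and every depth $s$ with $\sigma\leq s_i\leq N$, it maps $G_s/G(\pi^N)$ onto $\fg_s/\pi^N\fg$.
\end{prop}

\begin{proof}
The coefficient of $x^m$ in $\ell-x$ lies in $\pi^{1-(m-1)\sigma}$. Let $z,z'\in\pi^\sigma E$ with $z'-z\in\pi^jE$. Then $z'^m-z^m\in\pi^{j+(m-1)\sigma}E$, so
\begin{equation}\label{isometry}
\ell(z')-\ell(z)\equiv z'-z\pmod{\pi^{j+1}E}.
\end{equation}
In particular, $z\equiv z'$ modulo $\pi^N$ if and only if $\ell(z)\equiv\ell(z')$ modulo $\pi^N$. Thus our map is a well-defined injection into $\pi^\sigma D/\pi^ND$.

For $z=z_g$ we have $\Delta z\equiv z\otimes1+1\otimes z+z\otimes z$ modulo $\pi^N$. Using \eqref{isometry} in $D\otimes D$ and then $\partial\ell\in\pi^NB'$, we get
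\[
\Delta\ell(z)=\ell(\Delta z)\equiv\ell(z\otimes1+1\otimes z+z\otimes z)\equiv\ell(z)\otimes1+1\otimes\ell(z)\pmod{\pi^N}.
\]
By Fact \ref{basic}(1), the map takes values in $\pi^\sigma\fg/\pi^N\fg$.

Let $X\in\pi^\sigma\fg$. We find $g\in G(\pi^\sigma)$ with $\ell(z_g)\equiv X$ modulo $\pi^j$ by induction on $j\leq N$. For $j=\sigma$ take $g=1$. Given $g$ for some $j<N$, the element $X-\ell(z_g)$ is congruent modulo $\pi^N$ to some $Y\in\fg\cap\pi^jD=\pi^j\fg$. Modulo $\pi^{j+1}$, the distribution $1+Y$ is a ring homomorphism, hence a point of $G(\cO_{j+1})$. Lift it to $h\in G(\cO)$ by Fact \ref{basic}(4). Then $z_{gh}\equiv z_g+Y$ modulo $\pi^{j+1}$, and \eqref{isometry} gives $\ell(z_{gh})\equiv X$ modulo $\pi^{j+1}$. This proves surjectivity.

By Lemma \ref{filtration}(2), $\ell(D_s)\subset D_s$. So $G_s$ maps into $\fg_s/\pi^N\fg$. Conversely, suppose that $\ell(z_g)\equiv X$ modulo $\pi^N$ with $X\in\fg_s$. Define $w_0=0$ and $w_{n+1}=w_n+X-\ell(w_n)$. Then $w_n\in D_s$, and $X-\ell(w_n)\in\pi^{\sigma+n}D$ by \eqref{isometry}. Hence $z_g\equiv w_N$ modulo $\pi^N$, and $g\in G_s$ by \eqref{detect}.
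\end{proof}

\subsection{Existence}
Let $L_{<N}$ be the part of $L$ of degree less than $N$.

\begin{prop}\label{exist}
Let $1\leq t\leq N-\sigma$ and assume $\rC(\sigma,t,N)$. Then there is a $(\sigma,N)$-logarithm in $L_{<N}+\pi^{\sigma+t}B$.
\end{prop}

\begin{proof}
We have $L_{<N}+\pi^{\sigma+t}B\subset x+\pi^{\sigma+1}B$. So we must prove that
\[
\partial L_{<N}\in\partial(\pi^{\sigma+t}B)+\pi^NB'.
\]
Membership in a submodule can be tested at each maximal ideal $\fq$ of $\cO$. Let $a$ generate $\pi^\sigma\cO_\fq$, put $R=\cO_\fq/\pi^N\cO_\fq$, and write $x=aT$, $y=aU$. It suffices to find $f\in TR[T]$ such that
\begin{equation}\label{local}
f(T+U+aTU)=f(T)+f(U),\qquad f(T)\equiv L(aT)\pmod{\pi^{\sigma+t}}.
\end{equation}
The hypothesis gives $a^m\in\pi^{\sigma+t}\cO_\fq$ for $m\geq p_0$. If $\cO/\fq$ has characteristic zero, we can therefore take $f=\log(1+aT)$.

Suppose that $\cO/\fq$ has characteristic $p$. Then $p\in P$, so $a^p=pab$ in $R$ for some $b\in\pi^tR$. Consider
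\[
\Lambda=\bZ_{(p)}[\alpha,\beta]/(\alpha^p-p\alpha\beta)\longrightarrow R,\qquad\alpha\mapsto a,\quad\beta\mapsto b .
\]
The ring $\Lambda$ is free over $\bZ_{(p)}[\beta]$, so it embeds in $\Lambda\otimes\mathbb Q$. With $j=j_p(m)$, we have
\[
\frac{\alpha^m}{m}=\frac{p^j}{m}\,\beta^j\alpha^{m-j(p-1)}\in\alpha\beta^j\Lambda
\]
by Fact \ref{denom}. Thus $\log(1+\alpha T)\in\Lambda[[T]]$. Let $f$ be its image in $R[[T]]$. It is a polynomial because $b$ is nilpotent, and it satisfies the functional equation in \eqref{local}. Its coefficient of $T^m$ is $(-1)^{m-1}a^m/m$ for $m<p$, and lies in $abR\subset\pi^{\sigma+t}R$ for $m\geq p$. This gives the congruence in \eqref{local}.
\end{proof}

\section{Congruent isomorphisms for arbitrary centers}\label{secarb}

The next two propositions prove Theorem \ref{A}. Fix an admissible pair $(s,r)$.

\begin{prop}\label{suff}
If $\rC(s_0,t,N)$ holds, then $\CI(s,r)$ holds for every $G$ and all centers.
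\end{prop}

\begin{proof}
Let $\ell$ be given by Proposition \ref{exist} with $\sigma=s_0$. For $z\in D_s$, Lemma \ref{filtration}(2) gives $\ell(z)-L_{<N}(z)\in\pi^tD_s\subset D_r$. So $\lambda(g)$ is the class of $\ell(z_g)$. By Proposition \ref{linearize}, these classes fill exactly $\fg_s/\fg_r$ as $g$ runs through $G_s$.
\end{proof}

\begin{prop}\label{nec}
If $\CI(s,r)$ holds for every smooth commutative affine $G$ and all centers, then $\rC(s_0,t,N)$ holds.
\end{prop}

\begin{proof}
Let $p\in P$. Let $G=W_2$ be the additive group of $p$-typical Witt vectors of length two, with coordinates $x_0,x_1$. The functions $x_0$ and $w=x_0^p+px_1$ are homomorphisms to $\bG_a$. The $j$-th multiple of a point $g=(g_0,g_1)$ is
\[
jg=\Bigl(jg_0,\ jg_1+\frac{j-j^p}{p}\,g_0^p\Bigr).
\]
Choose indices $i_1,i_2$, possibly equal, with $r_{i_1}-s_{i_1}=t$ and $r_{i_2}=N$. For $i\geq1$, define $H_i$ by imposing $\pi^{s_{i_1}-s_0}(x_0,x_1)=0$ if $i=i_1$, and $w=0$ if $i=i_2$, and nothing else. These equations generate Hopf ideals. Then $\pi^{s_{i_1}-s_0}(x_0,x_1)\subset I_{i_1}$ and $w\in I_{i_2}$, even if $i_1$ or $i_2$ is $0$.

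Let $\xi\in\pi^{s_0}$. Define $X\in\fg$ by $X(x_0)=\xi$ and $X(x_1)=0$. Then $X(w)=0$, so $X\in\fg_s$. By assumption there is $g\in G_s$ with $L(z_g)-X\in D_r$. This difference takes values in $\pi^{s_0+t}$ on $x_0$ and $x_1$, and in $\pi^N$ on $w$.

Write the polynomial $L(T-1)$ as $\sum c_jT^j$. Then $\sum jc_j=L'(0)=1$, and $L(z_g)\equiv\sum c_j[jg]$ modulo $\pi^N$. Put $c=\sum c_j\frac{j-j^p}{p}\in\cO$. Evaluating on $x_0$, $x_1$ and $w$ gives
\begin{equation}\label{three}
g_0-\xi\in\pi^{s_0+t},\qquad g_1+cg_0^p\in\pi^{s_0+t},\qquad g_0^p+pg_1\in\pi^N .
\end{equation}
Hence $(1-pc)g_0^p$ lies in $J=p\pi^{s_0+t}+\pi^N$.

Let $\fq$ be a maximal ideal containing $p$. Like every maximal ideal, it contains $\pi$. Choose $\xi$ generating $\pi^{s_0}\cO_\fq$. Then $g_0$ generates it too, and $1-pc$ is a unit of $\cO_\fq$. So $\pi^{ps_0}\cO_\fq\subset J\cO_\fq$. Such a $\fq$ exists and $J\subset\pi^{s_0+t}$, so $ps_0\geq s_0+t$. At a maximal ideal $\fq$ not containing $p$ we have $J\cO_\fq=\pi^{s_0+t}\cO_\fq$, and the inclusion holds there as well.
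\end{proof}

\begin{rmk}\label{optimal}
For $k=0$, Theorem \ref{A} says that $\CI(s,r)$ holds for all $G$ if and only if $r_0\leq p_0s_0$. Beyond this bound even an abstract isomorphism can fail. For $G=\bG_m$ over $\bF_p[[\varpi]]$ and $r_0=ps_0+1$, the element $1+\varpi^{s_0}$ has order $p^2$ in $G_s/G_r$, while $p$ kills the abelian Lie algebra $\fg_s/\fg_r$.
\end{rmk}

\section{Congruent isomorphisms under smoothness assumptions}\label{secsmooth}

Let $(s,r)$ be admissible, and recall that $H^{(j)}=\bigcap_{s_i\geq j}H_i$.

\begin{prop}\label{peel}
Let $\nu\geq s_0$. If $H^{(j)}$ is smooth for all $j>\nu$ and $\rC(s_0,t,\nu+t)$ holds, then $\CI(s,r)$ holds.
\end{prop}

\begin{proof}
By Remark \ref{funct} we may assume that $r=s+t$. The hypothesis gives $t\leq(p_0-1)s_0$, so $\lambda$ is a homomorphism for $*$. We argue by induction on $M=\max s_i$. If $M\leq\nu$, Proposition \ref{suff} applies.

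Let $M>\nu$. Then $K=H^{(M)}$ is smooth. Give it the centers $H_i\cap K$ and the depth $s'_i=\min(s_i,M-1)$, and let $\fk$ be its Lie algebra. The intersections attached to these data are $H^{(j)}$ for $j<M$ and $K$ for $j\geq M$. So $\CI(s',s'+t)$ holds for $K$ by induction. Since $K\subset H_i$ whenever $s_i=M$, Remark \ref{funct} applies to $K\to G$. Denoting images in $D_s/D_r$ by a bar, we get $\lambda(K_{s'})=\overline{\fk_{s'}}$. Similarly, Proposition \ref{suff} for the mono-centered pair $(M,M+t)$ gives $\lambda(G(\pi^M))=\overline{\pi^M\fg}$.

An element of $G_s$ reduces to a point of $K(\cO_M)$, which lifts to $K(\cO)$ by Fact \ref{basic}(4). The lift lies in $K(\cO)\cap G_s=K_{s'}$. The same argument applies to Lie algebras, so
\[
G_s=K_{s'}\cdot G(\pi^M),\qquad\fg_s=\fk_{s'}+\pi^M\fg .
\]
Since $\pi^M\fg$ is an ideal of $\fg_s$, we have $(-X)*(X+Y)\in\overline{\pi^M\fg}$ for $X\in\overline{\fk_{s'}}$ and $Y\in\overline{\pi^M\fg}$. Therefore $\lambda(G_s)=\overline{\fk_{s'}}*\overline{\pi^M\fg}=\fg_s/\fg_r$.
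\end{proof}

For nested smooth centers one can take $\nu=s_0$. In the next proof, the idea of reducing to one center on an auxiliary dilatation is Mayeux's.

\begin{prop}\label{halfRC}
Let $G$ be separated and let $1\leq u\leq s_0$. If $\cG_{s-u}$ is smooth and $t\leq(p_0-1)u$, then $\CI(s,r)$ holds.
\end{prop}

\begin{proof}
Being flat, $G'=\cG_{s-u}$ is a group scheme and $G'\to G$ is a homomorphism \cite[Proposition 7.2]{Ma23}. Give $G'$ only the trivial center. Modulo $\pi^{s_i-u}$, the map $G'\to G$ factors through $H_i$. So it sends $D'_0$ into $D_{s-u}$, and $D'_u$ into $D_s$. In particular $G'(\pi^u)\subset G_s$ and $\pi^u\fg'\subset\fg_s$.

These inclusions are equalities. Indeed, the functions on $G'$ are locally generated by those on $G$ and by $\pi^{u-s_i}$ times the equations of $H_i$. On all these generators, a point of $G_s$ agrees with the unit modulo $\pi^u$, and a vector of $\fg_s$ vanishes modulo $\pi^u$. Now apply Proposition \ref{suff} to $G'$ and the pair $(u,u+t)$, and use Remark \ref{funct}.
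\end{proof}

\begin{cor}\label{smoothcenters}
Let $k\geq2$, $s_0\leq s_1\leq\dots\leq s_k$ and $r=s+t$. Then $\CI(s,r)$ holds for every $G$ and all \emph{smooth} centers if and only if $\rC(s_0,t,r_{k-1})$ holds.
\end{cor}

\begin{proof}
Sufficiency is Proposition \ref{peel} with $\nu=s_{k-1}$. For necessity take $G=W_2\times\bG_a$, with last coordinate $y$. Let $H_{k-1}=\{y=0\}$, $H_k=\{y=w\}$, and $H_i=G$ for $0<i<k-1$. The vector $X=(\xi,0,0)$ lies in $\fg_s$ for $\xi\in\pi^{s_0}$. Since $x_0,x_1\in I_0$ and $w\in I_{k-1}+I_k$, we obtain \eqref{three} with $r_{k-1}$ in place of $N$. We conclude as in Proposition \ref{nec}.
\end{proof}

\begin{cor}\label{constant}
Let $\cO=\kappa[[\varpi]]$, where $\kappa$ is a field of characteristic $p$. Suppose that $G$ and the centers come from $\kappa$. The following assertions are equivalent.
\begin{enumerate}
\item All intersections of centers are smooth.
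\item $\CI(s,r)$ holds for all admissible pairs with $t\leq(p-1)s_0$.
\item $\CI(s,r)$ holds for all admissible pairs with $t=s_0=1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{peel}, it remains to show that (3) implies (1). Let $H=\bigcap_{i\in J}H_i$ with $J\subset\{1,\dots,k\}$, viewed over $\kappa$. Let $\mathfrak n$ be the nilradical of the local ring of $H_{\bar\kappa}$ at the unit, and choose $N\geq2$ with $\mathfrak n^{N-1}=0$. Take $s_i=r_i=N$ for $i\in J$, and $(s_i,r_i)=(1,2)$ otherwise.

For $Y\in\Lie(H)(\kappa)$ we have $\varpi Y\in\fg_s$. By (3) and \eqref{explicit}, there is $g\in H(\cO_N)$ with $f(g)\equiv\varpi Y(f)$ modulo $\varpi^2$ for all $f$ vanishing at the unit. For $f\in\mathfrak n$, the equality $f(g)^{N-1}=0$ in $\bar\kappa[\varpi]/(\varpi^N)$ forces $Y(f)=0$. Hence $H_{\bar\kappa}$ and its smooth subgroup $(H_{\bar\kappa})_{\mathrm{red}}$ have the same Lie algebra, and $H$ is smooth.
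\end{proof}

\section{Discrete valuation rings}\label{secdvr}

\subsection{Depths greater than $e/(p-1)$}
In this subsection, $*$ is the full series $\sum_mZ_m$. We state the first result over a more general base for use in Section \ref{secsmoothening}.

\begin{prop}\label{fulllog}
Let $\cO$ be a $\bZ_{(p)}$-algebra with $\pi^{(p-1)\sigma}\subset p\pi$, and let $N>\sigma$. Then $g\mapsto\log(1+z_g)$ is an isomorphism of groups
\[
G(\pi^\sigma)/G(\pi^N)\cong(\pi^\sigma\fg/\pi^N\fg,*).
\]
It maps $G_s/G(\pi^N)$ onto $\fg_s/\pi^N\fg$ for all centers and every depth $s$ with $\sigma\leq s_i\leq N$.
\end{prop}

\begin{proof}
The hypothesis makes $p$ invertible in $F$. For $m\geq2$ it gives
\begin{equation}\label{estimate}
p^{-j_p(m)}\pi^{(m-1)\sigma}\subset\pi^{\max(1,\,j_p(m))}.
\end{equation}
So $x^m/m\in\pi^{\sigma+\max(1,j_p(m))}B$, and every sufficiently long truncation of $\log(1+x)$ is a $(\sigma,N)$-logarithm. Proposition \ref{linearize} proves everything except multiplicativity.

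Consider non-commutative series without constant term whose part of degree $m$ has coefficients in $p^{-j_p(m)}\bZ_{(p)}$. This class is stable under substitution. By \eqref{estimate}, its members can be evaluated on $\pi^\sigma D/\pi^ND$, compatibly with substitution. By Fact \ref{denom}, it contains $\log(1+x)$ and $\sum Z_m$. We may therefore evaluate the identity $\log((1+x)(1+y))=\log(1+x)*\log(1+y)$ at $(z_g,z_h)$.
\end{proof}

From now on, $\cO$ is a henselian discrete valuation ring of residue characteristic $p>0$.

\begin{prop}\label{abstract}
Let $(s,r)$ be admissible with $t\leq s_0$ and $(p-1)s_0>e$. For arbitrary centers, $G_s/G_r$ is isomorphic to the additive group $\fg_s/\fg_r$.
\end{prop}

\begin{proof}
By Fact \ref{basic}(4), completing $\cO$ changes neither quotient. So assume that $\cO$ is complete. Passing to the limit in Proposition \ref{fulllog} identifies $G_s$ with $(\fg_s,*)$ and $G_r$ with $(\fg_r,*)$.

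Choose a basis $X_1,\dots,X_n$ of $\fg_s$ such that suitable multiples $\varpi^{a_j}X_j$ form a basis of $\fg_r$. Define
\[
\Phi:\fg_s\to\fg_s,\qquad\Phi\Bigl(\sum c_jX_j\Bigr)=(c_1X_1)*\dots*(c_nX_n).
\]
By Lemma \ref{filtration}(2), a Lie monomial of degree $m$ on $\fg_s$ takes values in $\pi^{(m-1)s_0}\fg_s$. By \eqref{estimate}, $\Phi-\mathrm{id}$ is then given by convergent power series in the $c_j$ with coefficients in $\pi$. It is a contraction, so $\Phi$ is bijective. The same argument for the basis of $\fg_r$ gives $\Phi(\fg_r)=\fg_r$.

The group $G_s/G_r$ is abelian by \ref{defCI}, and $(cX_j)*(c'X_j)=(c+c')X_j$. So the map $\fg_s\to G_s/G_r$ induced by $\Phi$ is additive. It is surjective with kernel $\fg_r$.
\end{proof}

\subsection{Depths at most $e/(p-1)$}

\begin{prop}\label{tori}
Assume $(p-1)\sigma\leq e$. Put $N=p\sigma+1$, $s=(\sigma,N,N)$ and $r=(\sigma+1,N,N)$. There are a torus $G$ and subtori $H_1,H_2$ for which exactly one of $G_s/G_r$ and $\fg_s/\fg_r$ is trivial.
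\end{prop}

\begin{proof}
Let $T$ be a torus with Lie algebra $\mathfrak t$. Put $G=T\times T$, $H_1=T\times1$ and $H_2=\{(x,x^p)\}$. Then
\begin{align*}
G_s&=\{x\in T(\pi^\sigma)\mid x^p\in T(\pi^N)\}\times T(\pi^N),\\
\fg_s&=\{X\in\pi^\sigma\mathfrak t\mid pX\in\pi^N\mathfrak t\}\times\pi^N\mathfrak t .
\end{align*}
The same formulas with $\sigma+1$ in place of $\sigma$ describe $G_r$ and $\fg_r$.

If $(p-1)\sigma<e$, take $T=\bG_m$. When $x-1$ has valuation $\sigma$, the element $x^p-1$ has valuation $p\sigma<N$. So $G_s=G_r$. But $p\pi^\sigma\subset\pi^N$, so $\fg_s/\fg_r\cong\cO/\pi$.

If $(p-1)\sigma=e$, then $pX\in\pi^N\mathfrak t$ forces $X\in\pi^{\sigma+1}\mathfrak t$. So $\fg_s=\fg_r$ for every $T$. The polynomial
\[
Q(U)=\frac{(1+\varpi^\sigma U)^p-1}{\varpi^{p\sigma}U}\in\cO[U]
\]
is monic and reduces to $U^{p-1}+c$ with $c\neq0$. Thus $\cO'=\cO[U]/(Q)$ is finite \'etale over $\cO$, and $U$ is a unit in it. Take $T=\Res_{\cO'/\cO}\bG_m$. Then $\zeta=1+\varpi^\sigma U$ satisfies $\zeta^p=1$, and $(\zeta,1)$ lies in $G_s$ but not in $G_r$.
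\end{proof}

\begin{cor}\label{dropRC}
If $e<p-1$, then $\CI(s,r)$ holds for every $G$, all centers and all admissible pairs with $t\leq s_0$. If $e\geq p-1$, the two quotients can fail to be isomorphic, even for smooth centers and $t=s_0=1$.
\end{cor}

\begin{proof}
If $e\leq p-2$ and $t\leq s_0$, then $e+t\leq(p-1)s_0$ and Proposition \ref{suff} applies. Otherwise use Proposition \ref{tori} with $\sigma=1$.
\end{proof}

\section{Smoothening over local fields}\label{secsmoothening}

Let $\cO$ be complete with residue field $\bF_q$, and let $G$ be affine of relative dimension $n$. Then $\cG_s$ is a flat affine group scheme of finite type with generic fiber $G_F$. We use three standard results.
\begin{enumerate}
\item[(a)] The group smoothening of $\cG_s$ is a smooth affine group scheme with the same generic fiber and the same points over the strict henselization $\cO^{\mathrm{sh}}$ \cite[\S7.1, Theorem 5]{BLR90}.
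\item[(b)] A morphism between the generic fibers of two smooth affine $\cO$-schemes extends over $\cO$ if it sends $\cO^{\mathrm{sh}}$-points to $\cO^{\mathrm{sh}}$-points \cite[\S1.7]{BT84}.
\item[(c)] Normalize Haar measures on $G(F)$ and $\fg\otimes F$ by one left invariant differential form of top degree. For a smooth group model $\mathcal K$ of $G_F$ as above, or an open subgroup of it with the same generic fiber, Weil's formula \cite[Theorem 2.2.5]{We82} gives
\[
\vol\mathcal K(\cO)=q^{-n}\,\#\mathcal K(\bF_q)\,\vol\Lie(\mathcal K)(\cO).
\]
\end{enumerate}
By (a) and (b), the identity of $G_F$ extends to a homomorphism $\cG_r^\circ\to\cG_s^\circ$.

\begin{lem}\label{autosmooth}
If $s$ is a depth with $(p-1)s_0>e$, then $\cG_s$ is smooth with connected special fiber.
\end{lem}

\begin{proof}
Let $R$ be a flat, $\pi$-adically complete $\cO$-algebra. The formation of $\fg_s$ commutes with flat base change. Applying Proposition \ref{fulllog} over $R$ and passing to the limit, we get a bijection $\cG_s(R)\cong\fg_s\otimes R$, functorial in $R$. By Yoneda's lemma, the $\pi$-adic completions of the coordinate rings of $\cG_s$ and $\mathbb A^n_\cO$ are isomorphic. So the special fiber of $\cG_s$ is an affine space. Since $\cG_s$ is flat of finite type with smooth fibers, it is smooth.
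\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
If $s_0>e$, then $\cG_s^\circ=\cG_s$ and $\cG_r^\circ=\cG_r$ by Lemma \ref{autosmooth}, and Proposition \ref{abstract} applies.

Assume $s_0\leq e$, so that $p\in\pi^t$. By \ref{defCI} over $\cO^{\mathrm{sh}}$, the group $\cG_s(\cO^{\mathrm{sh}})/\cG_r(\cO^{\mathrm{sh}})$ embeds in a module killed by $\pi^t$. So it is abelian and killed by $p$. By (a) and (b), the commutator and $p$-th power maps of $G_F$ extend to the smoothenings. They preserve unit sections, so they restrict to morphisms of schemes
\[
\cG_s^\circ\times\cG_s^\circ\to\cG_r^\circ,\qquad\cG_s^\circ\to\cG_r^\circ .
\]
The differential of the second morphism at the unit is multiplication by $p$. Hence both quotients in the theorem are $\bF_p$-vector spaces, and it suffices to compare their orders.

Every $\overline{\bF}_q$-point of $\cG_s^\circ$ lifts to a point over a finite unramified extension $\cO'$. The lift lies in the pro-$p$ group $\ker(G(\cO')\to G(\cO'/\pi\cO'))$, so the original point has $p$-power order. The special fiber of $\cG_s^\circ$ is therefore smooth, connected and unipotent, and it has $q^n$ rational points. The same holds for $\cG_r^\circ$. By (c), the two quotients have the same finite order. The last assertion of the theorem is proved by the following example.
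\end{proof}

\begin{ex}
Let $\cO=\bF_p[[\varpi]]$ and $G=\bG_a^3$, with coordinates $x,y,z$. Take $H_1=\{x^p=\varpi^{p-1}y\}$, $s=(1,p+1)$ and $r=(2,p+1)$. Then $\cG_s$ and $\cG_r$ are affine spaces, with respective coordinates
\[
\Bigl(\frac x\varpi,\ \frac{x^p-\varpi^{p-1}y}{\varpi^{p+1}},\ \frac z\varpi\Bigr)
\qquad\text{and}\qquad
\Bigl(\frac x{\varpi^2},\ \frac y{\varpi^2},\ \frac z{\varpi^2}\Bigr).
\]
So $\cG_s^\circ=\cG_s$ and $\cG_r^\circ=\cG_r$. The endomorphism $(x,y,z)\mapsto(0,0,y)$ of $G$ preserves the centers. It acts by zero on $\fg_s/\fg_r$, because $\fg_s=\pi\oplus\pi^2\oplus\pi$ and $\fg_r=\pi^2\fg$. But it sends $(\varpi,\varpi,0)\in G_s$ to $(0,0,\varpi)\notin G_r$. Thus no isomorphism $G_s/G_r\cong\fg_s/\fg_r$ is functorial here, although both dilatations are smooth.
\end{ex}

\end{document}
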